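# Thresholds for Lovász–Saks–Schrijver ideals and a disproof of the Conca–Welker conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca and Welker conjectured that the equations expressing the pairwise orthogonality of $n$ vectors in $\mathbb C^d$ always generate a radical ideal. We disprove this and, for every $d\ge13$, determine exactly when the ideal is radical. For all sufficiently dense, roughly regular graphs, we determine exactly when the Lovász–Saks–Schrijver ideal is prime and when it is a complete intersection, and we locate its radicality threshold among three consecutive integers. It follows that deciding primality, or the complete intersection property, of these ideals is coNP-hard.

## 1. Introduction

Let $V=\mathbb C^d$ carry the standard symmetric bilinear form. In $S=\mathbb C[V^n]$ put $x_{ij}=\langle v_i,v_j\rangle$ and $q_i=x_{ii}$. The Lovász–Saks–Schrijver ideal of a graph $G=([n],E)$ is
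$$L_G(d)=(x_{ij}: ij\in E).$$
Conca and Welker [CW] asked when it is radical, prime, or a complete intersection. The *threshold* of such a property is the least $d_0$ for which it holds for all $d\ge d_0$.

### Previous results

The ideal is always radical for $d\le2$ [HMMW]. The paper [CW] answers all three questions for forests and complete bipartite graphs. It also shows that a prime $L_G(d)$ is a complete intersection, and that $L_G(d)$ is prime for $d\ge 2n-2$. Kapon [K] proved irreducibility when $d$ is at least the maximum degree plus the degeneracy.

Conca and Welker conjectured that $L_{K_n}(d)$ is radical for all $n$ and $d$ [CW, Conjecture 9.6]. Casabella and Sammartano [CS] found the prime and complete intersection thresholds of $K_n$. They proved the conjecture when the ideal is a complete intersection, and showed that it always defines a generically reduced scheme.

### New results

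Throughout, put
$$r=\max\{0,\;n-\lfloor d/2\rfloor\}.$$

**Theorem A.** *Let $n\ge2$. Put $\varepsilon=1$ for odd $d$ and $\varepsilon=2$ for even $d$. The ideal $L_{K_n}(d)$ is radical if*
$$\binom r2+\varepsilon\le n. \tag{1}$$
*For $d\ge13$, it is radical only if (1) holds.*

Condition (1) is equivalent to $d\ge\rho(n)$, where
$$\rho(n)=2n+1-\lfloor x\rfloor-\lceil x\rceil,\qquad x=\tfrac12\bigl(1+\sqrt{8n-7}\bigr).$$
So the conjecture fails for every $n\ge12$. For these $n$ the radicality threshold of $K_n$, conjectured to be $1$, equals $\rho(n)=2n-\sqrt{8n}+O(1)$. For example, $L_{K_{12}}(13)$ is not radical. The positive statement is new when $d$ is even and $\binom r2+2\le n<\binom{r+1}2$. We do not settle the cases $3\le d\le12$ in which (1) fails.

For a general graph, let $\alpha$ be the independence number, and put
$$m=\binom{n+1}2-|E|,\qquad D=n-(\text{minimum degree of }G).$$

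**Theorem B.** *Suppose $m\ge 8D^2+2D$. Put*
$$e=\binom{r+1}2\ \text{ for even }d,\qquad e=\binom r2+\alpha\ \text{ for odd }d.$$

1. *$L_G(d)$ is a complete intersection if and only if $e\le m$.*
2. *$L_G(d)$ is prime if and only if $e<m$.*
3. *If $d$ is odd, $r\ge6$ and $\frac25r^2\le m\le\binom r2$, then $L_G(d)$ is not radical.*

*Consequently, if also $m\ge79$ and $s$ is the least positive integer with $\binom s2\ge m$, then all three thresholds lie between $2(n-s)+2$ and $2(n-s)+4$.*

The hypothesis holds for every regular graph of degree at least $15n/16$. It also holds with high probability for the random graph of fixed edge density $\pi\in(15/16,1)$. There all three thresholds are asymptotic to $2(1-\sqrt{1-\pi})n$, whereas Kapon's bound is asymptotic to $2\pi n$. For complete graphs, parts 1 and 2 recover the thresholds of [CS].

The existence of general-position orthogonal representations is governed by vertex connectivity [LSS], which can be tested efficiently. Unless $\mathrm P=\mathrm{NP}$, primality has no efficiently testable criterion.

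**Theorem C.** *Given $G$ and $d\le2n$, it is coNP-hard to decide whether $L_G(d)$ is prime, and coNP-hard to decide whether it is a complete intersection.*

Section 6 transfers the radicality results to coordinate sections of determinantal varieties.

The nilpotents come from Gale duality, which relates $L_G(d)$ to the quadrics through a configuration in $\mathbb P^{r-1}$. Such quadrics may cut out the configuration without generating its ideal. That phenomenon is studied in [EEK] and, for general points by means of the trisecant lemma, in [GKT]. Our twelve-point configuration is inspired by the use of Gale duality to produce unexpected syzygies in [EP]. The positive half of Theorem A uses the free resolutions computed in [SSW].

## 2. Primality and complete intersections

Let $\mu$ send a tuple in $V^n$ to its Gram matrix. Let $\Omega$ be the $m$-dimensional space of symmetric $n\times n$ matrices that vanish at the edges of $G$. Then $L_G(d)$ defines the scheme $X=\mu^{-1}(\Omega)$. Put
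$$t_p=\max\{0,\;n+1-\lceil (d+p)/2\rceil\}.$$

**Lemma 1.** *If $C$ is symmetric of rank $p\le d$, then*
$$\dim\mu^{-1}(C)=nd-\binom{n+1}2+\binom{t_p}2.$$

*Proof.* The set $\mu^{-1}(0)$ is the union of the spaces $U^n$, where $U\subset V$ is isotropic of dimension $j=\min(n,\lfloor d/2\rfloor)$. A general tuple in $U^n$ spans $U$. Hence the dimension is $jn+j(d-j)-\binom{j+1}2$, which equals the stated value.

In general, the action of $GL_n$ reduces us to $C=I_p\oplus0$. The first $p$ vectors form an orthonormal frame, which has $pd-\binom{p+1}2$ parameters. Apply the case $C=0$ to the other $n-p$ vectors in its orthogonal complement. ∎

Let $\ell_p$ be the dimension of the set of rank $p$ matrices in $\Omega$. Let $X_p\subset X$ be the preimage of that set. For $0\le p\le\min(n,d)$, Lemma 1 gives
$$\dim X_p=nd-|E|+g(p)-m,\qquad\text{where } g(p)=\ell_p+\binom{t_p}2. \tag{2}$$
Every component of $X$ has dimension at least $nd-|E|$. So $L_G(d)$ is a complete intersection exactly when $g(p)\le m$ for all these $p$.

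**Lemma 2.** *We have $\ell_1=\alpha$ and $\ell_p\le pD$. If $\tau\ge4D+1$ and $1\le j\le\tau-2$, then*
$$(2j+1)D+\binom{\tau-j}2<\binom\tau2 .$$

*Proof.* The matrix $xx^T$ lies in $\Omega$ exactly when the support of $x$ is an independent set. This gives $\ell_1=\alpha$.

A symmetric matrix of rank $p$ has an invertible principal $p\times p$ submatrix, and it is determined by the corresponding $p$ rows. Each row has at most $D$ free entries, so $\ell_p\le pD$.

The left side of the inequality is convex in $j$, so it suffices to check the endpoints. At $j=1$ the inequality says $3D<\tau-1$. At $j=\tau-2$ the left side is at most
$$\tfrac14(2\tau-3)(\tau-1)+1=\binom\tau2-\tfrac34(\tau-1)+1<\binom\tau2. \qquad∎$$

**Proof of Theorem B, parts 1 and 2.** Let $p_0\in\{0,1\}$ have the parity of $d$. Then $g(p_0)=e$. If $e>m$, the ideal is not a complete intersection, and hence is not prime by [CW, Theorem 1.1].

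Assume $e\le m$. Let $\tau$ be the largest integer with $\binom\tau2\le m$. Then $\tau\ge4D+1$ and $t_{p_0}\le\tau$. For odd $d$ we have $g(0)=e-\alpha<m$.

For $p>p_0$, put $j=\lceil(p-p_0)/2\rceil\ge1$. Then $p\le2j+1$ and $t_p=\max(0,t_{p_0}-j)$.

- If $t_p\ge2$, then $j\le\tau-2$, and Lemma 2 gives $g(p)<m$.
- If $t_p\le1$, then $g(p)=\ell_p\le m$, with equality only for $p=n$.

Thus the ideal is a complete intersection.

If $e=m$, then (2) shows that $X$ has a component on which the Gram matrix has rank at most one. The hypothesis forces $G$ to have an edge $ij$, and $q_iq_j$ vanishes on that component. So $q_i$ or $q_j$ is a zero divisor modulo $L_G(d)$. Neither lies in $L_G(d)$, for degree reasons, so the ideal is not prime.

If $e<m$, every $X_p$ with $p<n$ has dimension less than $nd-|E|$. Hence $d\ge n$ and $X_n$ is dense in $X$. The map $\mu$ is smooth at linearly independent tuples, so $X_n$ is smooth. By Witt's theorem, the fibres of $X_n\to\Omega$ are $O(V)$-orbits. Therefore $O(V)$ permutes the components of $X_n$ transitively, and these components are disjoint.

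The component containing an orthonormal frame $(v_1,\dots,v_n)$ is stable under $SO(V)$ and under scaling of $v_1$. It thus contains $(-v_1,v_2,\dots,v_n)$, so it is stable under a reflection. Hence $X_n$ is irreducible. An irreducible, generically reduced complete intersection is integral. ∎

**Proof of Theorem C.** Let $H$ be a graph on $h$ vertices with clique number $\omega(H)$, and let $1\le a\le h$. Put
$$r=4h+1,\qquad n=\binom r2+a-|E(H)|,\qquad d=2(n-r)+1.$$
Note that $n\ge r$. Add $n-h$ isolated vertices to $H$, and let $G$ be the complement of the result.

Then $D\le h$, $m=\binom r2+a$ and $\alpha=\omega(H)$, so Theorem B applies. The ideal $L_G(d)$ is prime exactly when $\omega(H)<a$. It is a complete intersection exactly when $\omega(H)\le a$. Both are polynomial-time reductions from the complement of CLIQUE. ∎

## 3. Producing nilpotents

For an $r\times n$ matrix $Y$, put $\Lambda_Y=Y\Omega Y^T$. Let $J_Y\subset\mathbb C[\zeta_1,\dots,\zeta_r]$ be the ideal generated by the quadrics $\psi(\zeta\zeta^T)$, where $\psi$ runs over the linear functionals vanishing on $\Lambda_Y$.

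**Lemma 3.** *Let $1\le r\le n$ and $d=2(n-r)+1$. Let $\mathcal U$ be a Zariski open set of $r\times n$ matrices of rank $r$. Let $f_Y(\zeta)$ be a polynomial whose coefficients are regular functions of $Y\in\mathcal U$. Suppose that*

- *$f_Y$ vanishes on the zero set of $J_Y$ for every $Y\in\mathcal U$;*
- *$f_{Y_0}\notin J_{Y_0}$ for some $Y_0\in\mathcal U$.*

*Then $L_G(d)$ is not radical.*

*Proof.* Put $k=n-r$. Write $V$ as the orthogonal sum of $k$ hyperbolic planes and a line. A point of $V^n$ is then a triple $(P,W,z)$, where $P,W$ are $n\times k$ matrices and $z\in\mathbb C^n$. Its Gram matrix is
$$PW^T+WP^T+zz^T. \tag{3}$$

Let the columns of $P_0$ be a basis of $\ker Y_0$, and let $T$ be a left inverse of $P_0$. On a small affine neighbourhood of $P_0$, define
$$Y(P)=Y_0\bigl(I-P(TP)^{-1}T\bigr)\in\mathcal U.$$
Then $Y(P)P=0$ and $Y(P_0)=Y_0$. Let $X^\circ$ be the open subscheme of $X$ over this neighbourhood. Consider the regular function
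$$h=f_{Y(P)}\bigl(Y(P)z\bigr)$$
on $X^\circ$.

At a closed point of $X^\circ$, multiply (3) by $Y=Y(P)$ on the left and by $Y^T$ on the right. This gives $(Yz)(Yz)^T\in\Lambda_Y$, so $h$ vanishes at that point. Hence $h$ is nilpotent.

It remains to show that $h\neq0$. Put $B=\mathbb C[\zeta]/J_{Y_0}$. By the definition of $J_{Y_0}$, we have $\zeta\zeta^T=Y_0CY_0^T$ for some $C\in\Omega\otimes B$. Choose $z\in B^n$ with $Y_0z=\zeta$. Then $Y_0(C-zz^T)Y_0^T=0$, so
$$C-zz^T=P_0W^T+WP_0^T$$
for some matrix $W$ over $B$. This is evident in a basis where $Y_0=(0\;\,I_r)$ and $P_0=(I_k\;\,0)^T$.

Thus $(P_0,W,z)$ is a $B$-valued point of $X^\circ$. The value of $h$ there is $f_{Y_0}(\zeta)\ne0$. ∎

**Proof of Theorem B, part 3.** Since $\binom r2\ge m$, we have $r\ge4D+1$. We claim that, for general $Y$,
$$C\in\Omega,\quad \operatorname{rank}(YCY^T)\le1\quad\Longrightarrow\quad\operatorname{rank}C\le1. \tag{4}$$

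Fix $C$ of rank $p\ge2$, and write $C=NN^T$ with $N$ of size $n\times p$. The map $Y\mapsto YN$ is a linear surjection onto the $r\times p$ matrices. Apply Lemma 1 with $(r,p)$ in place of $(n,d)$, to Gram matrices of ranks $0$ and $1$. It shows that the matrices $Y$ with $\operatorname{rank}(YCY^T)\le1$ have codimension at least
$$\binom r2-\binom t2,\qquad t=\max(0,\,r-\lfloor p/2\rfloor).$$
This number is at least $\ell_p$. For $t\ge2$ this follows from Lemma 2, and for $t\le1$ from $m\le\binom r2$. Up to scaling, $C$ varies in a family of dimension $\ell_p-1$. This proves (4).

Take $Y$ general, so that (4) holds and any $r$ columns of $Y$ are independent. Independent sets of $G$ have at most $D\le r$ elements, so $\Omega\to\Lambda_Y$ is injective. Consequently
$$\dim (J_Y)_3\le r\left(\binom{r+1}2-m\right).$$

By (4), the zero set of $J_Y$ consists of the vectors $Yx$ with $x$ supported on an independent set. A cubic $f$ vanishes on it if $f(Yx)$ contains no monomial supported on an independent set.

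We count these monomials. The complement of $G$ has $\bar e=m-n\le n(D-1)/2$ edges and at most $\bar e(D-2)/3$ triangles. So their number is at most
$$n+2\bar e+\bar e(D-2)/3\le m(D+2)/3.$$

After shrinking to a dense open set of matrices $Y$, the cubics just described form a vector bundle of rank at least $\binom{r+2}3-m(D+2)/3$. This rank exceeds our bound for $\dim(J_Y)_3$ by at least
$$\frac{m(3r-D-2)-r(r^2-1)}3\ \ge\ \frac{r(r-2)(r-5)}{30}\ >\ 0.$$
Here we used $D\le(r-1)/4$ and $m\ge\frac25r^2$. Lemma 3 applies to a suitable local section of the bundle.

For the last assertion of Theorem B, note that $s\ge\max(14,4D+1)$. Hence $m\ge\binom{s-1}2+1\ge\frac25s^2$. Also $m\le nD$, which gives $n\ge s$. All three properties therefore fail at $d=2(n-s)+1$. For $d\ge2(n-s)+4$ we have $e\le\binom{s-1}2<m$, so all three hold. ∎

**Example.** This already disproves the conjecture for $(n,d)=(15,19)$. Fifteen general points of $\mathbb P^5$ are cut out by six quadrics. These generate at most $36$ independent cubics, whereas $41$ vanish on the points.

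## 4. Theorem A: necessity

For $G=K_n$, the space $\Lambda_Y$ is spanned by the squares of the columns $y_i$ of $Y$. We identify symmetric matrices with $S^2H$, where $H=\mathbb C^r$.

Call vectors $y_1,\dots,y_n\in H$ *good* if, with $\Lambda=\operatorname{span}(y_i^2)$:

- **(i)** the $y_i^2$ are linearly independent;
- **(ii)** $z^2\in\Lambda$ implies $z\in\mathbb Cy_i$ for some $i$;
- **(iii)** $y_iw\in\Lambda$ implies $w\in\mathbb Cy_i$.

Equivalently, the points $[y_i]$ impose independent conditions on quadrics and are their scheme-theoretic base locus. Goodness is preserved when $H$ is enlarged.

**Lemma 4.** *Let $y_1,\dots,y_{n_0}$ be good. Suppose that the column spaces of the elements of $\Lambda$ of rank at most two do not fill a dense subset of $H$. If $n_0<n\le\binom r2$, then adding $n-n_0$ general vectors gives a good configuration.*

*Proof.* Consider the rational map
$$\phi:\mathbb P(H)\dashrightarrow\mathbb P(S^2H/\Lambda),\qquad [y]\mapsto[y^2].$$
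Let $y$ be general. By hypothesis, $z^2-\kappa y^2\in\Lambda$ with $\kappa\neq0$ forces $z\in\mathbb Cy$. Likewise, $y(w-\kappa y)\in\Lambda$ forces $w=\kappa y$. So $\phi$ is an immersion at $[y]$, and $[y]$ is the only point of its fibre.

The closure $Z$ of the image is therefore an irreducible nondegenerate variety of dimension $r-1$ and codimension $c=\binom r2-n_0$.

We use the trisecant lemma: any $b\le c$ general points of $Z$ are independent, and their span meets $Z$ scheme-theoretically in just those points. Indeed, they lie in a general zero-dimensional linear section of $Z$. That section is reduced and in linearly general position, by Bertini's theorem and the general position theorem [ACGH, III.1].

Apply this to the images of the new vectors. It gives (i) and (ii), and it gives (iii) at the new vectors.

Now let $y_i$ be an old vector and $w\notin\mathbb Cy_i$. The class of $y_iw$ modulo $\Lambda$ is nonzero. It defines a point of $Z$, namely $\lim_{\eta\to0}\phi([y_i+\eta w])$. Such points form a set of dimension at most $r-2$, which the new points avoid. Hence $y_iw$ does not lie in the enlarged span. ∎

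**Lemma 5.** *There are good vectors $y_1,\dots,y_{12}$ spanning $\mathbb C^6$ such that:*

- **(a)** *the elements of $\Lambda$ of rank at most two form a set of dimension at most three;*
- **(b)** *for some vectors $w_i\notin\mathbb Cy_i$, the tensor $\sum_i w_i\otimes y_i\otimes y_i$ is symmetric.*

*Proof.* We take the Gale transform of twelve general points of the Veronese surface.

Let $N\in\{11,12\}$, and let $a_1,\dots,a_N\in\mathbb C^3$ be general. In particular, no three of the points $[a_i]$ are collinear and no six lie on a conic. Let $\mathcal C$ be the six-dimensional space of ternary quadratic forms, and put
$$W=\Bigl\{\xi\in\mathbb C^N:\ \sum_i\xi_ig(a_i)=0\ \text{ for all }g\in\mathcal C\Bigr\}.$$
Let $y_i\in W^*$ be the coordinate functions. Any $N-6$ of them form a basis of $W^*$.

For $c\in\mathbb C^N$ with support $A$, put $Q_c=\sum c_iy_i^2$. This is a quadratic form on $W$. If $|A|\le N-6$, its rank is $|A|$.

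**Claim.** *Fix $A$ with $|A|\ge N-5$, and fix $s\ge4$. The set of $c$ with support $A$ for which $Q_c$ has nullity $s$ has dimension at most $|A|-3s+3$.*

This set is invariant under scaling, so it is empty whenever the bound is at most zero.

To prove the claim, let $\mathcal C_A\subset\mathcal C$ consist of the forms vanishing at all $a_i$ with $i\notin A$. Restriction of coordinates embeds $W$ in $\mathbb C^A$, and evaluation embeds $\mathcal C_A$ in $\mathbb C^A$. The two images are orthogonal complements. Regarding $c$ as an invertible diagonal matrix on $\mathbb C^A$, we see that the radical of $Q_c$ is $W\cap c^{-1}\mathcal C_A$.

Define a functional on ternary quartics by
$$\varphi(f)=\sum_{i\in A}c_i^{-1}f(a_i).$$
The bilinear form $\varphi(gg')$ on $\mathcal C_A$ has radical $\mathcal C_A\cap cW$. So it has the same nullity as $Q_c$.

Fix the $a_i$ with $i\notin A$. Let $\Sigma_s$ be the set of all functionals on quartics whose form on $\mathcal C_A$ has nullity $s$. At a point of $\Sigma_s$ with radical $K$, every tangent vector annihilates
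$$K^2=\operatorname{span}\{gg':g,g'\in K\}.$$

The exponents of the leading monomials of $K$ are $s$ distinct points in a plane. They are not collinear, because $s\ge4$. A triangulation with these $s$ vertices has at least $2s-3$ edges. Its vertices and edge midpoints yield at least $3s-3$ distinct leading monomials in $K^2$ (this is Freiman's lemma in the plane). Thus $\operatorname{codim}\Sigma_s\ge3s-3$.

The map $((a_i)_{i\in A},c)\mapsto\varphi$ is smooth. Indeed, a quartic annihilated by the image of its differential is singular at $|A|\ge6$ of our points. By Bézout's theorem it contains each of the six conics through five of six such points, so it is zero.

The preimage of $\Sigma_s$ therefore has codimension at least $3s-3$. Passing to the fibre over a general $(a_i)$ proves the claim.

*Goodness and (a).* Take $N=12$. The cases $s=5,6$ give (i) and (ii), and the case $s=4$ gives (a).

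For (iii), suppose $y_iw=Q_c$. Then $Q_c$ vanishes on $\{\xi\in W:\xi_i=0\}$. This is the space $W$ attached to the other eleven points. The case $N=11$, $s=5$ shows that $c_j=0$ for all $j\ne i$. Hence $w\in\mathbb Cy_i$.

*Proof of (b).* The relations $\sum u_ia_i^{\otimes3}=0$ form a two-dimensional space. Let $u,u'$ be a basis of it. As $l$ runs over the three coordinate functions, we obtain six vectors
$$(u_il(a_i))_i,\qquad (u'_il(a_i))_i$$
in $W$. We show that they are independent.

Independence is an open condition among twelve-tuples lying on no cubic, so one example suffices. Take the points $(x,y,1)$ with
$$(x,y)\in\bigl(\{0,1,2,3\}\times\{0,1\}\bigr)\cup\bigl(\{0,1\}\times\{0,1,2,3\}\bigr).$$
They lie on no cubic, since they include all nonnegative lattice points with $x+y\le3$. Let $u$ and $u'$ be the coefficients of the finite differences $\Delta_x^3\Delta_y$ and $\Delta_x\Delta_y^3$. A relation $ul+u'l'=0$ with linear forms $l,l'$ forces $l$ to vanish on $\{2,3\}\times\{0,1\}$. So $l=0$, and likewise $l'=0$.

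For general $a_i$ we may therefore identify $W^*$ with $\mathbb C^3\oplus\mathbb C^3$ so that
$$y_i=y_i'+y_i'',\qquad y_i'=(u_ia_i,0),\qquad y_i''=(0,u_i'a_i).$$
Since every $y_i$ is nonzero, we can choose the basis $u,u'$ with all coordinates nonzero. Put $w_i=y_i'/(u_iu_i')$, which does not lie in $\mathbb Cy_i$.

Expand $\sum w_i\otimes y_i\otimes y_i$ into blocks. Each block involving $y_i''$ equals $\sum u_ia_i^{\otimes3}$ or $\sum u_i'a_i^{\otimes3}$, so it vanishes. What remains is the symmetric tensor $\sum (u_iu_i')^{-1}(y_i')^{\otimes3}$. ∎

Write $X(n,d)$ for the scheme defined by $L_{K_n}(d)$.

**Lemma 6.** *The open subscheme $\{q_i\ne0\}$ of $X(n,d)$ is reduced if and only if $X(n-1,d-1)$ is reduced.*

*Proof.* The group $\mathsf G=O(V)\times\mathbb C^*$ acts transitively on non-isotropic vectors, and projection to $v_i$ is equivariant. Its scheme-theoretic fibre over a unit vector is $X(n-1,d-1)$. So the action map $\mathsf G\times X(n-1,d-1)\to\{q_i\neq0\}$ is smooth and surjective. ∎

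**Proof of necessity in Theorem A.** First let $d=2k+1\ge13$, and suppose that (1) fails. Then $n=k+r\le\binom r2$. Since $k\ge6$, this forces $r\ge6$.

Place the vectors of Lemma 5 in $\mathbb C^6\subset\mathbb C^r$. By (a), the column spaces appearing in Lemma 4 fill a set of dimension at most four. Adding $n-12\ge r-6$ general vectors therefore gives a good configuration spanning $\mathbb C^r$. Let $Y_0$ be its matrix.

The symmetric tensor $F$ from (b) is a functional on cubic forms. For a linear form $l$ and a quadratic form $Q$,
$$F(lQ)=\sum_{i=1}^{12}l(w_i)Q(y_i).$$
So $F$ annihilates $(J_{Y_0})_3$.

If $F$ annihilated every cubic vanishing at $y_1,\dots,y_n$, we would have $F=\sum_{i=1}^n\sigma_iy_i^{\otimes3}$. By (i), this would force $w_i=\sigma_iy_i$ for $i\le12$, contrary to (b). Hence some cubic $f$ vanishes at all the $y_i$ but does not lie in $J_{Y_0}$.

For $Y$ near $Y_0$, the squares of the columns remain independent. The ideals $J_Y$ thus define a family of projective schemes. By semicontinuity, these schemes are finite of length at most $n$ near $Y_0$. So each consists of exactly the $n$ column points.

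These points also impose independent conditions on cubics. Hence $f$ extends to a regular family $f_Y$ of cubics vanishing on them. By Lemma 3, $L_{K_n}(d)$ is not radical.

Now let $d\ge14$ be even, and suppose that (1) fails. The pair $(n-1,d-1)$ has the same $r$, and (1) fails for it too. Apply the odd case and Lemma 6. ∎

## 5. Theorem A: sufficiency

Let $A$ be the coordinate ring of the space of symmetric $n\times n$ matrices, with variables of degree two. The Gram map makes $S$ a graded $A$-module. Decompose it under $O(V)$:
$$S=\bigoplus_\lambda M_\lambda\otimes V_\lambda.$$
Here $\lambda$ runs over the partitions with at most $n$ rows whose column lengths satisfy $\lambda_1'+\lambda_2'\le d$, and $V_\lambda$ is the corresponding irreducible representation. The module $M_\lambda$ is generated by the Schur module $\mathbf S_\lambda\mathbb C^n$, in degree $|\lambda|$.

For a partition $\nu$, define a strictly decreasing sequence by
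$$b_j(\nu)=\nu_j'-j+1-d/2\qquad(j\ge1).$$
Let $\mathcal W$ be the Weyl group of type $D_\infty$. It is generated by the adjacent transpositions and the map $(b_1,b_2,b_3,\dots)\mapsto(-b_2,-b_1,b_3,\dots)$.

**Theorem** (Sam–Snowden–Weyman [SSW, §4]). *The space $\operatorname{Tor}^A_i(M_\lambda,\mathbb C)$ is the sum of the modules $\mathbf S_\nu\mathbb C^n$, placed in degree $|\nu|$, over the partitions $\nu$ such that $b(\nu)=w\,b(\lambda)$ for some $w\in\mathcal W$ of length $i$.*

**Lemma 7.** *For each $\lambda$, at least one of the following holds:*

- **(a)** *$M_\lambda$ has projective dimension at most $\binom r2$;*
- **(b)** *$d$ is even, $\lambda$ has exactly $d/2$ rows, and each $\operatorname{Tor}^A_i(M_\lambda,\mathbb C)$ is concentrated in degree $|\lambda|+2i$.*

*Proof.* We have $b_1(\lambda)+b_2(\lambda)<0$. So $b(\lambda)$ lies in the open fundamental chamber, and $|b_1(\lambda)|<|b_2(\lambda)|<\cdots$. Let $\mathcal B$ be the set of these absolute values.

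Suppose $\nu$ contributes to $\operatorname{Tor}_i$. It has at most $n$ rows, so $b_j(\nu)\le r$ for all $j$. The length $i$ counts the reflecting hyperplanes separating $b(\nu)$ from $b(\lambda)$. These correspond to the pairs $j<j'$ with $b_j(\nu)+b_{j'}(\nu)>0$. Thus
$$i=\sum_{j:\ b_j(\nu)>0}\#\{b\in\mathcal B:\ b<b_j(\nu)\}.$$

If $|\mathcal B\cap[0,r]|\le r$, then $i\le0+1+\dots+(r-1)$. This gives (a).

Otherwise $d$ is even and $\mathcal B\supset\{0,1,\dots,r\}$. Then $b_1(\lambda)=0$, so $\lambda$ has $d/2$ rows. Moreover,
$$i=\sum_{b_j(\nu)>0}b_j(\nu)=\frac{|\nu|-|\lambda|}2.$$
This gives (b). ∎

**Proof of sufficiency in Theorem A.** Assume (1), and use induction on $n$. Let $T=\mathbb C[q_1,\dots,q_n]$ be the quotient of $A$ by its off-diagonal variables. Put $\mathfrak q=(q_1,\dots,q_n)$ and
$$R=S/L_{K_n}(d)=\bigoplus_\lambda N_\lambda\otimes V_\lambda,\qquad N_\lambda=M_\lambda\otimes_AT.$$

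*Step 1: each $R_{q_i}$ is reduced.* For $n=2$ this is immediate from Lemma 6. For $n\ge3$, condition (1) forces $d\ge2$, and we check that $(n-1,d-1)$ satisfies (1).

If $d$ is even, then $r$ is unchanged and $\varepsilon$ drops by one. If $d$ is odd, we need $\binom{\max(0,r-1)}2+2\le n-1$. This follows from (1) when $r\ge3$, and from $n\ge3$ otherwise.

Induction and Lemma 6 now show that each $R_{q_i}$ is reduced. So the nilradical of $R$ lies in $H^0_{\mathfrak q}(R)$.

*Step 2: $X(n,d)$ has the expected dimension away from $\mu^{-1}(0)$.* Here $m=n$ and $\ell_p=p$. For $p\ge1$, put $j=\lceil(p-\varepsilon)/2\rceil\ge0$, so that $t_p=\max(0,r-j)$. If $t_p\le1$, then $g(p)=p\le n$. If $t_p\ge2$, then
$$g(p)\le\varepsilon+2j+\binom{r-j}2\le\varepsilon+\binom r2\le n.$$

By (2), the higher Koszul homology of the generators of $L_{K_n}(d)$ vanishes after any $q_j$ is inverted. That homology is $\operatorname{Tor}^A_{>0}(S,T)$. Hence $\operatorname{Tor}_i^A(M_\lambda,T)$ has finite length for every $i>0$.

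*Step 3: the torsion lies in the lowest degree.* Tensor the minimal $A$-free resolution of $M_\lambda$ with $T$, and call the resulting complex $F_\bullet$. Its zeroth homology is $N_\lambda$, and its higher homology has finite length. The only nonzero local cohomology of $T$ is $H^n_{\mathfrak q}(T)$. So both local hypercohomology spectral sequences degenerate, and they give
$$H^0_{\mathfrak q}(N_\lambda)\cong H_n\bigl(H^n_{\mathfrak q}(F_\bullet)\bigr).$$

In case (a) of Lemma 7, we have $F_n=0$, because $\binom r2<n$. Hence $H^0_{\mathfrak q}(N_\lambda)=0$.

In case (b), $F_n$ is generated in degree $|\lambda|+2n$, while $H^n_{\mathfrak q}(T)$ lies in degrees at most $-2n$. Hence $H^0_{\mathfrak q}(N_\lambda)$ is concentrated in degree $|\lambda|$.

*Step 4: there are no nilpotents in that degree.* The nilradical is $O(V)$-stable, so it is the sum of its isotypic components. By Steps 1 and 3, each of its nonzero components lies in the image of
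$$\mathcal H_\lambda=(M_\lambda)_{|\lambda|}\otimes V_\lambda=\mathbf S_\lambda\mathbb C^n\otimes V_\lambda,$$
where $d=2k$ and $\lambda$ has $k$ rows.

A polynomial representing a nilpotent vanishes on $\mu^{-1}(0)$. The elements of $\mathcal H_\lambda$ that vanish there form a $GL_n\times O(V)$-submodule. Since $\mathcal H_\lambda$ is irreducible, it suffices to find one element of it that does not vanish on $\mu^{-1}(0)$.

Let $e_1,\dots,e_k$ and $e_1^*,\dots,e_k^*$ be dual bases of complementary isotropic subspaces of $V$. The polynomial
$$\prod_j\det\bigl(\langle e_a,v_b\rangle\bigr)_{1\le a,b\le\lambda_j'}$$
has degree $|\lambda|$ and is an $SO(V)$ highest weight vector of weight $\lambda$. Since $\lambda$ has $k$ rows, $V_\lambda$ is the only irreducible $O(V)$-module containing this highest weight. So the polynomial lies in $\mathcal H_\lambda$. It takes the value $1$ at the point $(e_1^*,\dots,e_k^*,0,\dots,0)$ of $\mu^{-1}(0)$. Hence $R$ is reduced. ∎

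## 6. Coordinate sections of determinantal varieties

**Corollary D.** *Let $N\ge n+d$. In a generic symmetric $N\times N$ matrix, replace the entries indexed by the edges of $G$ by zero. The ideal of $(d+1)$-minors is radical if and only if $L_G(d)$ is radical. In particular, Theorem A and part 3 of Theorem B apply to these determinantal ideals.*

*Proof.* Put $R=S/L_G(d)$. By the fundamental theorems of invariant theory, the determinantal quotient ring is
$$\bigl(R\otimes\mathbb C[V^{N-n}]\bigr)^{O(V)}.$$
It is reduced if $R$ is reduced, as observed in [CW, §7].

Conversely, $\mathbb C[V^d]$ surjects onto $\mathbb C[O(V)]$, so it contains every irreducible representation of $O(V)$. If the nilradical $\mathfrak n$ of $R$ is nonzero, then $(\mathfrak n\otimes\mathbb C[V^{N-n}])^{O(V)}$ is therefore a nonzero nilpotent ideal. ∎

For example, take a symmetric $25\times25$ matrix that is generic except that its leading $12\times12$ block is diagonal. Its $14$-minors generate a non-radical ideal.
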